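\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Sinf}[1]{\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\Pinf}[1]{\Pi^{\mathrm{in}}_{#1}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\up}[1]{{\uparrow_{#1}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pSR}{pSR}

\begin{document}

\title[Exact Coding in Computable Copies]{Exact Coding in Computable Copies and a Question of Ash and Knight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a relation on a countable structure which has no $\Delta_\alpha$ infinitary definition with parameters. Ash and Knight showed, under effectiveness conditions, that the image of $R$ in a computable copy can have any $\Sigma^0_\alpha$ degree modulo a complete $\Delta^0_\alpha$ oracle. They asked whether every $\alpha$-CEA degree is attained exactly. The case $\alpha=1$ is a theorem of Harizanov, and Harrison-Trainor proved the case $\alpha=2$ on a cone.

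We give a positive answer for every $\alpha$. The effectiveness condition we use holds on a cone for every structure and relation, and it holds above $\mathbf 0^{(\alpha+\omega)}$ for computable ones. The proof combines a system of true stages for iterated enumerations with a counting argument in the topologies of infinitary definability.

It follows that the $\alpha$-CEA degrees form the least degree spectrum on a cone which is not contained in the $\Delta^0_\alpha$ degrees. On a cone, the spectrum of every definable relation has a greatest element, which is an iterate of the jump. We also determine, from the Scott rank alone, which degrees are the least degrees of isomorphisms between a structure and its copies.
\end{abstract}

\maketitle

{\small\noindent\textbf{\textit{Keywords-}} Degree spectra of relations, CEA degrees, Back-and-forth relations, Scott rank, True stages}

\section{Introduction}

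An algorithm that works in one presentation of a structure may have no counterpart in another. In the usual presentation of $(\mathbb N,<)$ we can decide whether two elements are adjacent. As we range over all computable presentations, the degree of this problem ranges over exactly the computably enumerable (c.e.) degrees. The explanation is syntactic: adjacency has a universal definition, and it has no existential one. A basic aim of computable structure theory is to give such an explanation at every level of infinitary logic. If a feature of a structure first appears at level $\alpha$, what information can it carry in a computable copy?

There are two obstacles. The first is that the Scott analysis of a computable structure need not be effective. Andrews, Gonzalez, and Zhu \cite{AGZ}, extending work of Harrison-Trainor, build computable structures which differ at level $\alpha+1$ and yet code $\Sigma^0_{2\alpha+1}$ information; see also \cite{FRT}. In the opposite direction, Turetsky \cite{Tur} builds a structure of noncomputable Scott rank whose computable copies are all computably isomorphic. Such effects are removed by imposing effectiveness conditions, or by working relative to a sufficiently strong oracle $Z$. For a relation $R$ on a structure $\A$, we therefore consider the \emph{degree spectrum}
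\[
\Sp_Z(\A,R)=\{\deg(Z\oplus f^{-1}(R)) : \B \text{ is $Z$-computable and } f\colon\B\cong\A\}.
\]
A statement holds \emph{on a cone} if it holds for all $Z$ computing some fixed set.

The second obstacle is present even for the best behaved structures. The standard constructions at level $\alpha$ code information into a relation in such a way that a complete $\Delta^0_\alpha$ oracle is needed to read it back. They do not say what the relation computes on its own. This paper removes the second obstacle.

\begin{defn}
The \emph{rank} $\rk(R)$ is the least $\alpha\geq1$ such that $R$ and its complement are both $\Sinf\alpha$-definable in $\A$ over a finite tuple of parameters. It is $\infty$ if there is no such $\alpha$.
\end{defn}

A degree is $n$-CEA if it is reached from $\mathbf 0$ in $n$ steps, each of which passes to a degree c.e.\ in and above the previous one. More generally, a degree is $({<}\rho)$-CEA if it is reached by a uniform sequence of such steps indexed by the ordinals $1\leq\beta<\rho$, and $\alpha$-CEA means $({<}\alpha+1)$-CEA. The formal definition is in Section~\ref{sec:cea}.

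\begin{thm}\label{thm:dichotomy}
Let $R$ be a computable relation on a computable structure $\A$, let $\alpha\geq1$ be a computable ordinal, and let $Z\geq_T\mathbf 0^{(\alpha+\omega)}$.
\begin{itemize}
\item If $\rk(R)\leq\alpha$, then every degree in $\Sp_Z(\A,R)$ is $\Delta^0_\alpha(Z)$.
\item If $\rk(R)>\alpha$, then $\Sp_Z(\A,R)$ contains every degree which is $\alpha$-CEA over $Z$.
\end{itemize}
For arbitrary countable $\A$, $R$, and $\alpha$, the same holds on a cone (Section~\ref{sec:AK}). Moreover, the second conclusion is optimal: for each $\alpha$ there is a relation whose spectrum on a cone is exactly the $\alpha$-CEA degrees (Theorem~\ref{thm:optimal}).
\end{thm}

The first item is routine, and the second answers a question of Ash and Knight. Under effectiveness conditions, Ash and Nerode \cite{AN} and Barker \cite{Bar} showed that a relation which is $\Sigma^0_\alpha$ in all computable copies has a $\Sinf\alpha$ definition. Harizanov \cite{Har} showed that at the first level a failure of definability yields every c.e.\ degree. Ash and Knight \cite{AK97} proved a version of her theorem at level $\alpha$: for each $\Sigma^0_\alpha$ set $C$, there is a computable copy $\B$ with
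\[
R^\B\oplus\Delta^0_\alpha\equiv_T C\oplus\Delta^0_\alpha .
\]
The complete $\Delta^0_\alpha$ oracle cannot simply be deleted, since they had found relations whose images always have $\alpha$-CEA degree \cite{AK95}. They asked whether, subject to effectiveness conditions, all the $\alpha$-CEA degrees must occur. Harrison-Trainor formulated the question on a cone and proved the case $\alpha=2$ as one of the main results of his memoir \cite{HT}. We know of no earlier answer for any $\alpha\geq3$.

Our method also applies at limit ranks, and so it locates the spectrum of every definable relation between two classes with the same greatest element.

\begin{thm}\label{thm:sandwich}
Let $\rk(R)=\rho<\infty$. On a cone of oracles $Z$,
\[
\{\text{degrees $({<}\rho)$-CEA over }Z\}\ \subseteq\ \Sp_Z(\A,R)\ \subseteq\ \{\Delta^0_\rho(Z)\text{ degrees}\}.
\]
In particular, the complete $\Delta^0_\rho(Z)$ degree is the greatest element of $\Sp_Z(\A,R)$. If $\A$, $R$, and $\rho$ are computable, this holds for all $Z\geq_T\mathbf 0^{(\rho+\omega)}$.
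\end{thm}

There is a corresponding result for isomorphisms. Here the answer is exact, and it depends only on the Scott rank.

\begin{thm}\label{thm:iso}
Let $\A$ have parameterized Scott rank $\rho$. On a cone of oracles $Z$:
\begin{itemize}
\item for each $Z$-computable copy $\B$ of $\A$, there is a least degree $\mathbf d(\B)\geq\deg(Z)$ which computes an isomorphism from $\B$ to $\A$;
\item the degrees $\mathbf d(\B)$ are exactly the degrees which are $({<}\rho)$-CEA over $Z$.
\end{itemize}
If $\A$ and $\rho$ are computable, this holds for all $Z\geq_T\mathbf 0^{(\rho+\omega)}$.
\end{thm}

Csima and Harrison-Trainor \cite{CHT}, building on Ash \cite{Ash87}, showed that on a cone such least degrees exist and the complete $\Delta^0_\rho(Z)$ degree is among them. The determination of all of them, and the base of the cone, are new.

Our construction belongs to the line of work that began with Ash's $\alpha$-systems \cite{Ash86} and was recast by Montalb\'an \cite{Mon14} in terms of true stages. At each stage $s$ one chooses a tuple $\bar a_s$ from $\A$, and the tuples chosen at the true stages form an isomorphism. We want the image of $R$ to recognize the true stages: $s$ should be true exactly when that image agrees with the pattern of $R$ on $\bar a_s$. The difficulty is that a back-and-forth move, made to correct an error at a low level, may recreate the pattern of a false stage.

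We prevent this by choosing only patterns that all future corrections can avoid. Avoidability is expressed by iterating the closure operators of the topologies whose open sets are the $\Sinf\xi$-definable sets. Closure commutes with finite unions, and this implies that fewer than $2^t$ pairwise incomparable patterns are unavoidable at stage $t$. Since $R$ is not definable at the relevant level, we can produce more patterns than that.

The idea that only finitely many paths need protection comes from Kumabe--Slaman forcing, used in the join theorem of Shore and Slaman \cite{SS}. That theorem, and the extensions of Solecki's dichotomy due to Marks and Montalb\'an and to Lutz (see \cite{Lutz}), are analogues of Theorem~\ref{thm:dichotomy} for reals and for Borel functions. Our proof uses none of these results, and it does not use determinacy.

The paper has five sections. Section~\ref{sec:background} fixes notation and states the main technical result, the Exact Coding Theorem. Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:method} proves the Exact Coding Theorem. Section~\ref{sec:applications} derives the theorems above and their optimality.

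\section{Background and Notation}\label{sec:background}

Our general reference is \cite{AK00}. Structures have domain $\omega$ and a relational language with a fixed listing of its symbols. We write $A$ for the domain of $\A$.

It is convenient to let a \emph{relation} $R$ be a sequence $(R_i)_{i\in\omega}$ of relations of finite arity. A single relation is treated as a constant sequence. In the definition of $\rk(R)$, one tuple of parameters must serve for all the $R_i$, and $f^{-1}(R)$ denotes the join of the sets $f^{-1}(R_i)$.

\subsection{Infinitary logic and back-and-forth relations}

The $\Sinf0$ and $\Pinf0$ formulas are the finitary quantifier-free formulas. For $\xi\geq1$, a $\Sinf\xi$ formula is a countable disjunction of formulas $\exists\bar y\,\psi$, each $\psi$ being $\Pinf\zeta$ for some $\zeta<\xi$. The $\Pinf\xi$ formulas are defined dually.

Let $\xi\geq1$. Since $A^n$ is countable, its subsets which are $\Sinf\xi$-definable without parameters form a topology. We call these sets \emph{$\xi$-open} and write $\cl_\xi$ for the closure operator. If $1\leq\zeta\leq\xi$, then $\cl_\xi(U)\subseteq\cl_\zeta(U)$.

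For $\bar a,\bar b\in A^n$ and $\xi\geq1$, write $\bar a\leq_\xi\bar b$ if $\bar b\in\cl_\xi(\{\bar a\})$, that is, if every $\Pinf\xi$ formula true of $\bar a$ is true of $\bar b$. By Karp's theorem \cite{Karp}, these are the standard back-and-forth relations. Write $\bar a\leq_0\bar b$ if the two tuples satisfy the same atomic formulas involving equality and the first $n$ relation symbols.

Each $\leq_\xi$ is a preorder, and $\leq_\xi$ implies $\leq_\zeta$ when $\zeta\leq\xi$. Every $\xi$-closed set is closed upward under $\leq_\xi$. For every $\zeta\geq0$, the set $\up\zeta\bar b=\{\bar b':\bar b\leq_\zeta\bar b'\}$ is $\Pinf\zeta$-definable.

\begin{lem}\label{lem:closure}
Let $\xi\geq1$ and $U\subseteq A^n$.
\begin{enumerate}
\item $\cl_\xi(U\times A^k)=\cl_\xi(U)\times A^k$.
\item If $\bar d\in\cl_\xi(U)$ and $\zeta<\xi$, then $\bar d\leq_\zeta\bar d'$ for some $\bar d'\in U$.
\item The projections to $A^n$ of the sets $\up\zeta\bar b$, for $\zeta<\xi$ and $|\bar b|\geq n$, form a basis for the $\xi$-open subsets of $A^n$.
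\end{enumerate}
\end{lem}

\begin{proof}
The projection $A^{n+k}\to A^n$ is continuous and open, which gives (1). For (2), the set $\up\zeta\bar d$ is a $\xi$-open neighborhood of $\bar d$, so it meets $U$.

The sets in (3) are $\xi$-open. Suppose that $\bar d$ satisfies $\exists\bar y\,\psi$, where $\psi$ is $\Pinf\zeta$, and let $\bar b$ consist of $\bar d$ followed by a witness. If $\zeta=0$, lengthen $\bar b$ until $\psi$ uses only the first $|\bar b|$ symbols. Then the projection of $\up\zeta\bar b$ contains $\bar d$, and all its members satisfy $\exists\bar y\,\psi$.
\end{proof}

\subsection{Scott analysis}

Following Montalb\'an \cite{Mon15}, the \emph{parameterized Scott rank} $\pSR(\A)$ is the least $\alpha\geq1$ such that, for some tuple $\bar c$, every automorphism orbit of $(\A,\bar c)$ is $\Sinf\alpha$-definable over $\bar c$. It is always countable, and it takes arbitrarily large countable values, for instance on well-orders.

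\subsection{The CEA degrees}\label{sec:cea}

As in \cite{AK00}, we fix a presentation of the ordinals under consideration and identify ordinals with their codes. For computable ordinals, the presentation comes from a notation in Kleene's $\mathcal O$. For statements on a cone the choice does not matter, since the base of the cone may compute the isomorphism between two presentations.

\begin{defn}
Let $\rho\geq1$. A \emph{$\rho$-tower over $Z$} is a sequence $(C_\beta)_{1\leq\beta<\rho}$ such that, for some $Z$-computable function $e$,
\[
C_\beta=W_{e(\beta)}^{Z\oplus C_{<\beta}},\qquad\text{where } C_{<\beta}=\{\langle\gamma,m\rangle:1\leq\gamma<\beta,\ m\in C_\gamma\}.
\]
A degree is \emph{$({<}\rho)$-CEA over $Z$} if it is the degree of $Z\oplus C_{<\rho}$ for such a tower. It is \emph{$\alpha$-CEA over $Z$} if it is $({<}\alpha+1)$-CEA over $Z$.
\end{defn}

The hierarchy is due to Jockusch and Shore \cite{JS}. We index it so that $C_\beta$ is $\Sigma^0_\beta(Z)$ at infinite levels as well as finite ones. Every degree $({<}\rho)$-CEA over $Z$ is $\Delta^0_\rho(Z)$. The tower $C_\beta=(Z\oplus C_{<\beta})'$ gives the complete $\Delta^0_\rho(Z)$ degree, which is the degree of $Z^{(\rho-1)}$ for finite $\rho$ and of $Z^{(\rho)}$ for infinite $\rho$.

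\subsection{The effectiveness condition}

Friendliness asks for effective access to the back-and-forth relations, which are the closures of points. We need the closures of a few more sets.

\begin{defn}
Start with the subsets of $A^n$ defined in $(\A,R)$ by finitary quantifier-free formulas with parameters, and close under finite intersections and the operators $\cl_\xi$ for $1\leq\xi<\rho$. We call $(\A,R)$ \emph{$\rho$-cordial} if the resulting sets are computable, uniformly in their descriptions.
\end{defn}

Let $X_\rho$ be the join of $\A$, $R$, the presentation of $\rho$, and the set
\[
\{(\zeta,\bar a,\bar b):\zeta<\rho,\ \bar a\leq_\zeta\bar b\}.
\]
Call an oracle $Z$ \emph{$\rho$-sufficient} if $Z\geq_T X_\rho^{(\omega)}$. When no relation is mentioned, we take $R$ to be empty.

\begin{lem}\label{lem:sufficient}
If $Z$ is $\rho$-sufficient, then $(\A,R)$ is $\rho$-cordial relative to $Z$. If $\A$, $R$, and $\rho$ are computable, then $\mathbf 0^{(\rho+\omega)}$ is $\rho$-sufficient.
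\end{lem}

\begin{proof}
By Lemma~\ref{lem:closure}(3), for $1\leq\xi\leq\rho$ the set $\cl_\xi(U)$ is uniformly $\Pi^0_2(U\oplus X_\rho)$. Hence a set described with $k$ closure operators is uniformly computable from $X_\rho^{(2k)}$. In a computable structure, $\leq_\zeta$ is $\Pi^0_{2\zeta}$ uniformly in $\zeta$; see \cite[Section 2.2]{AGZ}. So in the computable case $X_\rho\leq_T\mathbf 0^{(2\rho+1)}$, and $2\rho+1+\omega=\rho+\omega$.
\end{proof}

\subsection{Formal statement of the Exact Coding Theorem}

\begin{thm}[Exact Coding Theorem]\label{thm:coding}
Let $\rho\geq2$ be a computable ordinal. Suppose that $(\A,R)$ is $\rho$-cordial and that $\rk(R)\geq\rho$. For every $({<}\rho)$-CEA degree $\mathbf c$, there are a computable structure $\B$ and an isomorphism $f\colon\B\to\A$ with
\[
\deg(f^{-1}(R))=\deg(f)=\mathbf c.
\]
The same holds relative to any oracle.
\end{thm}

\section{Computability of Definable Relations}\label{sec:upper}

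In this section we bound the image of a definable relation by a tower which the copy itself provides. The arguments are of a standard kind; compare \cite{AK95,CHT}.

Fix $\rho\geq1$, a $\rho$-sufficient oracle $Z$, a $Z$-computable structure $\B$, and an isomorphism $f\colon\B\to\A$. For $1\leq\beta<\rho$, let
\[
C^\B_\beta=\{\langle\bar a,\bar x\rangle : \bar a\in A^{<\omega},\ \bar x\in B^{|\bar a|},\ \bar a\nleq_\beta f(\bar x)\}.
\]
This set does not depend on $f$, because $\up\beta\bar a$ is invariant under automorphisms.

\begin{lem}\label{lem:ce}
Let $1\leq\xi\leq\rho$. Suppose that $S\subseteq A^m$ is $\Sinf\xi$-definable over $\bar c$ and that $S\leq_T X_\rho''$. Then $f^{-1}(S)$ is c.e.\ in $Z\oplus C^\B_{<\xi}$. This is uniform in $\xi$, $\bar c$, $f^{-1}(\bar c)$, and an index for $S$.
\end{lem}

\begin{proof}
Let $V$ be the set of pairs $(\zeta,\bar b)$, with $\zeta<\xi$ and $|\bar b|\geq|\bar c|+m$, such that $\bar u\in S$ whenever $\bar u\in A^m$ and $\bar b\leq_\zeta\bar c\,\bar u\,\bar v$ for some $\bar v$. Then $V\leq_T X_\rho'''\leq_T Z$ uniformly. By Lemma~\ref{lem:closure}(3),
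\[
f(\bar x)\in S\iff(\exists(\zeta,\bar b)\in V)(\exists\bar y)\ \ \bar b\leq_\zeta\bar c\,f(\bar x)f(\bar y).
\]
Given $f^{-1}(\bar c)$, the last inequality is decided by the diagrams of $\A$ and $\B$ if $\zeta=0$, and by $C^\B_\zeta$ otherwise.
\end{proof}

\begin{prop}\label{prop:upper}
With the notation above:
\begin{enumerate}
\item $(C^\B_\beta)_{1\leq\beta<\rho}$ is a $\rho$-tower over $Z$.
\item If $\rk(R)\leq\rho$, then $f^{-1}(R)\leq_T Z\oplus C^\B_{<\rho}$.
\item If $\pSR(\A)\leq\rho$, then $Z\oplus C^\B_{<\rho}$ computes an isomorphism from $\B$ to $\A$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), apply Lemma~\ref{lem:ce} with $\xi=\beta$ to the complements of the sets $\up\beta\bar a$. For (2), apply it with $\xi=\rho$ to the $R_i$ and their complements.

For (3), choose $\bar c$ such that the orbits of $(\A,\bar c)$ are $\Sinf\rho$-definable over $\bar c$. The orbit of $\bar a$ is then $\{\bar u:\bar c\bar a\leq_\rho\bar c\bar u\}$, which is uniformly computable from $X_\rho''$ by Lemma~\ref{lem:closure}(3). By Lemma~\ref{lem:ce}, the set of pairs $(\bar x,\bar a)$ such that $f(\bar x)$ lies in the orbit of $\bar a$ is c.e.\ in $Z\oplus C^\B_{<\rho}$. These pairs form a back-and-forth system between $\B$ and $\A$, and an enumeration of it computes an isomorphism.
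\end{proof}

\section{The Method of Exact Coding}\label{sec:method}

We prove the Exact Coding Theorem in unrelativized form; every step relativizes. We first represent a $({<}\rho)$-CEA degree as a set of true stages. We then prove two lemmas about patterns, and use them to build a copy in which $R$ recognizes the true stages.

\subsection{True stages for towers}

All that the construction needs to know about a tower is contained in the following object.

\begin{defn}
A \emph{level function} assigns an ordinal $\lambda(s,t)<\rho$ to each pair $s<t<\omega$, in such a way that $\lambda(0,t)\geq1$ and
\begin{equation}\label{eq:level}
\lambda(s,r)\geq\min\{\lambda(s,t),\ \lambda(r,t)+1\}\qquad\text{for all } s<r<t.
\end{equation}
The \emph{parent} $p(t)$ of $t>0$ is the largest $s<t$ at which $\lambda(s,t)$ takes its maximum value. A \emph{branch} is an infinite set $\{0=t_0<t_1<\cdots\}$ with $p(t_{i+1})=t_i$ for all $i$.
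\end{defn}

Informally, $\lambda(s,t)$ is the level at which stage $t$ must respect the work of stage $s$. Inequality \eqref{eq:level} is a form of Montalb\'an's property $(\clubsuit)$ \cite{Mon14}. The next proof adapts the true stages of \cite{Mon14,GT} from the jump to arbitrary towers.

\begin{prop}\label{prop:stages}
Let $\rho\geq2$ be computable. For every $({<}\rho)$-CEA degree $\mathbf c$, there is a computable level function with a branch of degree $\mathbf c$.
\end{prop}

\begin{proof}
Fix a tower, with index function $e$, such that $C=C_{<\rho}$ has degree $\mathbf c$. For $x=\langle\beta,m\rangle$ with $1\leq\beta<\rho$, put $\ell(x)=\beta$. For all other $x$, put $\ell(x)=1$.

An \emph{axiom for $x=\langle\beta,m\rangle$} is a pair $(x,F)$ arising from a halting computation of program $e(\beta)$ on input $m$, in which every query $y$ with $\ell(y)\geq\beta$ is answered $0$. The finite partial function $F$ records exactly the remaining queries and their answers. Numbers not of this form have no axioms. The \emph{level} of the axiom is $\max\{\ell(y):y\in\operatorname{dom}F\}$, or $0$ if $F$ is empty. It is less than $\ell(x)$. The axiom is \emph{true} if $F$ agrees with the characteristic function of $C$. Thus each $x\in C$ has exactly one true axiom, and each $x\notin C$ has none. Fix a computable enumeration of the axioms in which finitely many have appeared by each stage.

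\medskip\noindent\emph{The approximation.}
By recursion on $t<\omega$, and for fixed $t$ by recursion on $\eta$, make the following definitions. In the first clause $\eta\leq\rho$, and in the others $\eta<\rho$.
\begin{itemize}
\item $h_\eta(t)$ is the number of $s<t$ such that $t$ $\zeta$-confirms $s$ for every $\zeta<\eta$.
\item An axiom $(x,F)$ of level $\eta$ \emph{applies at $t$} if it has appeared by stage $t$ and, for every $y\in\operatorname{dom}F$, we have $y<h_\eta(t)$ and
\[
F(y)=1\iff\text{some axiom for $y$ applies at $t$}.
\]
\item $E_\eta(t)$ is the set of $x$ such that some axiom for $x$ of level at most $\eta$ applies at $t$.
\item For $s<t$, we say that $t$ \emph{$\eta$-confirms} $s$ if $E_\eta(s)$ and $E_\eta(t)$ agree on the numbers below $h_{\eta+1}(s)$.
\end{itemize}
The second clause is not circular, since the axioms for $y$ have levels below $\ell(y)\leq\eta$. We also allow $t=\omega$: the axioms which apply at $\omega$ are the true ones, and the last two clauses are unchanged. Note that $h_\eta(s)\leq s$, that $h_\eta(s)$ is nonincreasing in $\eta$, and that $E_\eta(t)$ is nondecreasing in $\eta$.

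For $s<t\leq\omega$, let $\delta(s,t)$ be the least $\eta$ such that $t$ does not $\eta$-confirm $s$, or $\rho$ if there is none. Let $T_\eta=\{s:\delta(s,\omega)\geq\eta\}$. We claim the following, for $r<s<t\leq\omega$.
\begin{enumerate}
\item[(a)] $\delta(r,t)\geq\min\{\delta(r,s),\delta(s,t)\}$. Consequently, for finite $u<v$, if $\delta(u,v)\geq\eta$ then $h_\eta(u)<h_\eta(v)$.
\item[(b)] If $\delta(s,t)\geq\eta$, $y<h_\eta(s)$, and $\ell(y)\leq\eta$, then some axiom for $y$ applies at $s$ if and only if some axiom for $y$ applies at $t$.
\item[(c)] If $\eta<\rho$ and $\delta(s,t)\geq\eta$, then $E_\eta(s)\subseteq E_\eta(t)$.
\item[(d)] $\delta(r,s)\geq\min\{\delta(r,t),\delta(s,t)+1\}$.
\item[(e)] If $\delta(s,t)<\rho$, then $\delta(s,t)$ is the level of an axiom for some $x<s$ which applies at $s$ or at $t$.
\item[(f)] $T_\xi$ is infinite for every $\xi\leq\rho$.
\end{enumerate}
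In (b), (c), and (e), which do not mention $r$, we allow $s=0$.

We prove (a) by induction on $s$. Let $\eta<\min\{\delta(r,s),\delta(s,t)\}$. By induction, every stage counted by $h_{\eta+1}(r)$ is counted by $h_{\eta+1}(s)$. So $h_{\eta+1}(r)\leq h_{\eta+1}(s)$, and the sets $E_\eta(r)$, $E_\eta(s)$, $E_\eta(t)$ all agree below $h_{\eta+1}(r)$. For the consequence, $h_\eta(v)$ counts $u$ and every stage counted by $h_\eta(u)$.

For (b), let $\zeta<\ell(y)$. Then $t$ $\zeta$-confirms $s$ and $y<h_{\zeta+1}(s)$, so $E_\zeta(s)$ and $E_\zeta(t)$ agree on $y$. Every axiom for $y$ has such a level $\zeta$.

For (c), take an axiom $(x,F)$ of level $\eta'\leq\eta$ which applies at $s$. By (b) at level $\eta'$, for $y\in\operatorname{dom}F$ we have $F(y)=1$ exactly when some axiom for $y$ applies at $t$. If $t=\omega$, this says that the axiom is true. If $t<\omega$, then also $h_{\eta'}(s)<h_{\eta'}(t)$ by (a). In both cases the axiom applies at $t$.

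For (d), let $\eta=\delta(r,s)$, and suppose that $\eta<\delta(r,t)$ and $\eta\leq\delta(s,t)$. By (c), $E_\eta(r)\subseteq E_\eta(s)\subseteq E_\eta(t)$. The outer sets agree below $h_{\eta+1}(r)$. Hence $s$ $\eta$-confirms $r$, a contradiction.

For (e), let $\eta=\delta(s,t)$. Some $x<h_{\eta+1}(s)$ belongs to exactly one of $E_\eta(s)$ and $E_\eta(t)$, through an axiom of some level $\eta'\leq\eta$. The same $x$ shows that $t$ does not $\eta'$-confirm $s$. So $\eta'=\eta$.

Before proving (f), observe that by (d) any $r<s$ in $T_\eta$ satisfy $\delta(r,s)\geq\eta$. So if $T_\eta$ is infinite, then $h_\eta$ tends to infinity along $T_\eta$. In that case, by (b), each true axiom of level at most $\eta$ applies at all large enough stages in $T_\eta$.

We now prove (f) by induction on $\xi$. We have $T_0=\omega$. Let $\xi>0$ and fix a number $n$. Choose $\eta<\xi$ for which $E_\eta(\omega)\cap[0,n]$ is as large as possible. By the observation and (c), there is a least $t>n$ in $T_\eta$ such that $E_\eta(t)$ and $E_\eta(\omega)$ agree on $[0,n]$.

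We claim that $h_{\eta+1}(t)\leq n+1$. If not, let $u$ be the largest stage counted by $h_{\eta+1}(t)$. Then $n<u<t$, and $u\in T_\eta$ by (a). By (d), the other stages counted by $h_{\eta+1}(t)$ are counted by $h_{\eta+1}(u)$, so $h_{\eta+1}(u)\geq n+1$. Hence $E_\eta(u)$ agrees with $E_\eta(t)$ on $[0,n]$, contrary to the minimality of $t$.

Now suppose that $\zeta=\delta(t,\omega)<\xi$. Then $\zeta\geq\eta$, and $E_\eta(t)\subseteq E_\zeta(t)\subseteq E_\zeta(\omega)$ by (c). The outer sets agree on $[0,n]$ by the choice of $\eta$ and $t$, and $h_{\zeta+1}(t)\leq n+1$. So $\omega$ $\zeta$-confirms $t$, a contradiction. Thus $t\in T_\xi$ and $t>n$, which proves (f).

\medskip\noindent\emph{Degrees.}
By (e), to carry out the recursion at a finite stage $t$ it suffices to go through the levels of the finitely many axioms that have appeared, in increasing order. So $\delta(s,t)$, and the finite set of axioms which apply at $t$, are computable for $t<\omega$.

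Let $T=T_\rho$. Given $s$, the oracle $C$ can find all the true axioms for numbers below $s$, since it knows which of these numbers have one and no number has two. By (e) it can then compute $\delta(s,\omega)$. So $T\leq_T C$. Conversely, given $y$, the oracle $T$ can find $s\in T$ with $h_\rho(s)>y$. By (b), $y\in C$ if and only if some axiom for $y$ applies at $s$. So $C\equiv_T T$.

\medskip\noindent\emph{The level function.}
For finite $s<t$, write $s\prec t$ if $\delta(s,t)=\rho$. By (a) and (d), $\prec$ is a tree order, and $T$ is an infinite chain which is closed downward. The root is $0$, since $h_\eta(0)=0$. Let $\gamma_t=\max\{1,\ell(0),\dots,\ell(t-1)\}<\rho$. By (e), if $s<t$ and $s\not\prec t$, then $\delta(s,t)<\gamma_s$. Define
\[
\lambda(s,t)=\begin{cases}
\delta(s,t)&\text{if } s\not\prec t,\\
\gamma_u&\text{if } s\prec t \text{ and $u$ is the immediate $\prec$-successor of $s$ with } u\preceq t.
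\end{cases}
\]
Then $\lambda$ is computable, $\lambda\leq\delta$, and $\lambda(0,t)\geq1$. We always have $\lambda(s,t)\leq\gamma_t$. Equality holds when $s$ is the immediate $\prec$-predecessor of $t$, and fails for all larger $s$. So $p(t)$ is this predecessor, and $T$ is a branch.

It remains to check \eqref{eq:level} for $s<r<t$. If $s\not\prec r$, it follows from (d) and $\lambda\leq\delta$. If $s\prec r$, let $u\preceq r$ be the immediate $\prec$-successor of $s$, so that $\lambda(s,r)=\gamma_u$. If $u\prec t$, then $\lambda(s,t)=\gamma_u$ as well. Otherwise, using (a) when $u\neq r$,
\[
\lambda(r,t)\leq\delta(r,t)\leq\delta(u,t)<\gamma_u.
\]
In either case \eqref{eq:level} holds.
\end{proof}

\subsection{Patterns}

For the rest of this section, fix $(\A,R)$ as in Theorem~\ref{thm:coding} and a computable level function $\lambda$. Write $s\prec t$ if $s$ is obtained from $t$ by taking parents one or more times.

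The \emph{pattern} $\pi(\bar a)$ of $\bar a\in A^n$ is the finite structure on $\{0,\dots,n-1\}$ obtained by pulling back $R_0,\dots,R_{n-1}$ along $\bar a$. Its \emph{length} is $n$. Write $\sigma\sqsubseteq\pi(\bar a)$ if $\sigma=\pi(\bar a\res m)$ for some $m\leq n$. This makes the set of patterns a tree.

The first lemma is the only place where we use the rank of $R$. It provides free tuples in the sense of \cite{AK00}.

\begin{lem}\label{lem:free}
Let $1\leq\gamma<\rho$. Every injective tuple $\bar c$ has an injective extension $\bar b$ such that each $\gamma$-open neighborhood of $\bar b$ contains an injective $\bar b'\supseteq\bar c$ with $\pi(\bar b')\neq\pi(\bar b)$.
\end{lem}

\begin{proof}
Since $\rk(R)>\gamma$, there is a set $S$, equal to some $R_i$ or to its complement, which is not $\Sinf\gamma$-definable over $\bar c$. As $S$ is countable, there is $\bar u\in S$ such that every $\Sinf\gamma$ formula over $\bar c$ true of $\bar u$ is also true of a tuple outside $S$. Let $\bar b\supseteq\bar c$ be injective, of length greater than $i$, and contain the entries of $\bar u$, say $\bar u=(b_{j_1},\dots,b_{j_m})$.

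Let $\varphi$ be a $\Sinf\gamma$ formula true of $\bar b$. Then $\bar u$ satisfies
\[
\exists\bar y\,\big(\varphi(\bar y)\ \wedge\ \bar y\text{ is injective}\ \wedge\ \bar y\supseteq\bar c\ \wedge\ \bar x=(y_{j_1},\dots,y_{j_m})\big).
\]
So does some tuple outside $S$. A witness $\bar y$ for that tuple is the required $\bar b'$.
\end{proof}

Suppose that we have chosen tuples $\bar a_0,\dots,\bar a_{t-1}$ of strictly increasing lengths, and let $\sigma_s=\pi(\bar a_s)$. Let $\Phi$ be a finite set of patterns, and let $n$ be at least the length of each of these tuples and of each member of $\Phi$. Define subsets of $A^n$ by recursion on $s$:
\begin{align*}
H_s(\Phi)&=\bigcap\big\{\cl_{\lambda(r,s)}(G_r(\Phi)) : r<s,\ \lambda(r,s)\geq1\big\}&&(s\leq t),\\
P_s(\Phi)&=\big\{\bar d\supseteq\bar a_s : (\forall\sigma\in\Phi)\,(\sigma\sqsubseteq\pi(\bar d)\to\sigma\sqsubseteq\sigma_s)\big\}&&(s<t),\\
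G_s(\Phi)&=P_s(\Phi)\cap H_s(\Phi)&&(s<t).
\end{align*}
Here $H_0(\Phi)=A^n$. Informally, a tuple in $P_s(\Phi)$ continues the work of stage $s$ without displaying any further pattern from $\Phi$. A tuple in $G_s(\Phi)$ can in addition be moved back to earlier stages, repeatedly, with the same guarantee.

By Lemma~\ref{lem:closure}(1), increasing $n$ by $k$ replaces each of these sets by its product with $A^k$. So we omit $n$ from the notation. Once a tuple is long enough for membership to be defined, extending it does not affect membership.

\begin{lem}[Counting Lemma]\label{lem:count}
Let $s\leq t$, and let $\tau_0,\dots,\tau_{N-1}$ be pairwise incomparable patterns of length at most $n$. For each $\bar d\in H_s(\Phi)$, there are at most $2^s-1$ indices $j$ with $\bar d\notin H_s(\Phi\cup\{\tau_j\})$.
\end{lem}

\begin{proof}
We use induction on $s$. Let $r<s$ and $\bar e\in G_r(\Phi)$. At most one $\tau_j$ is an initial segment of $\pi(\bar e)$, so $\bar e\notin P_r(\Phi\cup\{\tau_j\})$ for at most one $j$. With the induction hypothesis, this shows that $\bar e\notin G_r(\Phi\cup\{\tau_j\})$ for at most $2^r$ indices $j$. Therefore, for every set $J$ of $2^r+1$ indices,
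\[
G_r(\Phi)\subseteq\bigcup_{j\in J}G_r(\Phi\cup\{\tau_j\}).
\]
Closure commutes with finite unions, so for every $\xi\geq1$,
\[
\cl_\xi(G_r(\Phi))\subseteq\bigcup_{j\in J}\cl_\xi(G_r(\Phi\cup\{\tau_j\})).
\]
Thus a member of $\cl_\xi(G_r(\Phi))$ lies outside $\cl_\xi(G_r(\Phi\cup\{\tau_j\}))$ for at most $2^r$ indices $j$. Summing over the terms of the intersection that defines $H_s$ gives the bound $\sum_{r<s}2^r=2^s-1$.
\end{proof}

\subsection{The construction}

We choose injective tuples $\bar a_t$, of lengths $n_t$, starting from the empty tuple $\bar a_0$. Put $\sigma_t=\pi(\bar a_t)$ and $\Phi_t=\{\sigma_0,\dots,\sigma_t\}$. For $t>0$ we require:
\begin{enumerate}
\item[(I1)] $n_t>n_{t-1}$ and $\bar a_{t-1}\leq_0\bar a_t\res n_{t-1}$.
\item[(I2)] $\bar a_t$ extends $\bar a_{p(t)}$ and has $0,\dots,t-1$ among its entries.
\item[(I3)] For $s<t$, we have $\sigma_s\sqsubseteq\sigma_t$ if and only if $s\prec t$.
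\item[(I4)] $\bar a_t\in H_t(\Phi_t)$.
\end{enumerate}
Condition (I4) also holds for $t=0$. Since $\bar a_t\in P_t(\Phi_t)$ trivially, it gives $\bar a_t\in G_t(\Phi_t)$.

\begin{lem}\label{lem:step}
Let $t>0$. If $\bar a_0,\dots,\bar a_{t-1}$ satisfy these conditions, then some injective tuple $\bar a_t$ satisfies them as well.
\end{lem}

\begin{proof}
Write $\Phi=\Phi_{t-1}$, $p=p(t)$, and $\lambda_s=\lambda(s,t)$.

\medskip\noindent\emph{Step 1: returning to the parent.}
We find a tuple $\bar c$ of length $n_{t-1}$ with
\begin{equation}\label{eq:return}
\bar a_{t-1}\leq_0\bar c\qquad\text{and}\qquad \bar c\in G_p(\Phi)\cap H_t(\Phi).
\end{equation}
This is Ash's pull-back argument \cite{Ash86}, carried out inside the sets $G_s(\Phi)$.

Let $r_0=t-1$. Let $r_{i+1}$ be the largest $s<r_i$ with $\lambda_s>\lambda_{r_i}$, for as long as there is one. By the definition of the parent, the sequence ends at $r_k=p$. We choose tuples $\bar d_i\in G_{r_i}(\Phi)$, starting with $\bar d_0=\bar a_{t-1}$. For $i<k$, inequality \eqref{eq:level} gives $\lambda(r_{i+1},r_i)>\lambda_{r_i}$. Since $\bar d_i\in H_{r_i}(\Phi)$, Lemma~\ref{lem:closure}(2) provides $\bar d_{i+1}\in G_{r_{i+1}}(\Phi)$ with $\bar d_i\leq_{\lambda_{r_i}}\bar d_{i+1}$.

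Put $\bar c=\bar d_k\in G_p(\Phi)$. The ordinals $\lambda_{r_i}$ increase with $i$, so $\bar d_i\leq_{\lambda_{r_i}}\bar c$ for all $i\leq k$. In particular $\bar a_{t-1}\leq_0\bar c$, and so $\bar c$ is injective.

To see that $\bar c\in H_t(\Phi)$, let $s<t$ with $\lambda_s\geq1$, and take the largest $i$ with $s\leq r_i$. Then $\lambda_s\leq\lambda_{r_i}$. Either $s=r_i$, or $\lambda(s,r_i)\geq\lambda_s$ by \eqref{eq:level}. In both cases $\bar d_i\in\cl_{\lambda_s}(G_s(\Phi))$. This set is closed upward under $\leq_{\lambda_s}$, so it contains $\bar c$. This proves \eqref{eq:return}.

Let $\bar c_0$ be an injective proper extension of $\bar c$ which has $0,\dots,t-1$ among its entries. Every injective extension of $\bar c_0$ satisfies (I1) and (I2) when taken as $\bar a_t$. It also satisfies (I3). Indeed, for $s<t$ the pattern $\sigma_s$ has length at most $|\bar c|$, and since $\bar c\in P_p(\Phi)$,
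\[
\sigma_s\sqsubseteq\pi(\bar c)\iff\sigma_s\sqsubseteq\sigma_p\iff s\preceq p.
\]
The second equivalence uses (I3) at stage $p$ when $s<p$, and $n_s>n_p$ when $s>p$.

\medskip\noindent\emph{Step 2: choosing an avoidable pattern.}
It remains to find an injective $\bar b\supseteq\bar c_0$ with $\bar b\in H_t(\Phi\cup\{\pi(\bar b)\})$. Suppose that there is none. Let $\gamma=\lambda_p$. Then $1\leq\gamma<\rho$, and $\lambda_s\leq\gamma$ for all $s<t$. So every set $H_t(\Phi')$ is $\gamma$-closed.

We define injective tuples $\bar c_0\subseteq\bar c_1\subseteq\cdots$ and patterns $\tau_0,\tau_1,\dots$. Given $\bar c_j$, take $\bar b_j\supseteq\bar c_j$ from Lemma~\ref{lem:free}, and put $\tau_j=\pi(\bar b_j)$. By our supposition, the complement of $H_t(\Phi\cup\{\tau_j\})$ is a $\gamma$-open neighborhood of $\bar b_j$. So there is an injective $\bar c_{j+1}\supseteq\bar c_j$, of the same length as $\bar b_j$, with
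\[
\bar c_{j+1}\notin H_t(\Phi\cup\{\tau_j\})\qquad\text{and}\qquad\pi(\bar c_{j+1})\neq\tau_j.
\]
For $i>j$ we have $\pi(\bar c_{j+1})\sqsubseteq\tau_i$, so $\tau_i$ and $\tau_j$ are incomparable.

Let $N=2^t$. The tuple $\bar c_N$ extends $\bar c$, so it belongs to $H_t(\Phi)$. For each $j<N$ it extends $\bar c_{j+1}$, so it does not belong to $H_t(\Phi\cup\{\tau_j\})$. This contradicts the Counting Lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
By Proposition~\ref{prop:stages}, we may take $\lambda$ to have a branch $T$ of degree $\mathbf c$. The sets $P_s(\Phi)$ are defined in $(\A,R)$ by quantifier-free formulas with parameters. So, by cordiality, conditions (I1)--(I4) are decidable. At each stage, let $\bar a_t$ be the first injective tuple satisfying them. By Lemma~\ref{lem:step}, this defines a computable sequence $(\bar a_t)_{t\in\omega}$.

Define $\B$ on $\omega$ by declaring that the $i$th relation symbol holds of $(j_1,\dots,j_m)$ if it holds in $\A$ of $(\bar a_t(j_1),\dots,\bar a_t(j_m))$, where $n_t>i,j_1,\dots,j_m$. By (I1), this does not depend on $t$. So $\B$ is computable.

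By (I2), $f=\bigcup_{t\in T}\bar a_t$ is a bijection from $\omega$ to $A$, and it is an isomorphism from $\B$ to $\A$ by the definition of $\B$. Since $R$ is computable, $f^{-1}(R)\leq_T f\leq_T T$.

Finally, given $s$, choose $t\in T$ with $t>s$. Then $f$ extends $\bar a_t$, so by (I3),
\[
s\in T\iff s\prec t\iff\sigma_s\sqsubseteq\sigma_t\iff\pi(f\res n_s)=\sigma_s.
\]
The last condition is decided by finitely many queries to $f^{-1}(R)$. Hence $T\leq_T f^{-1}(R)$.
\end{proof}

\section{Applications}\label{sec:applications}

We apply the Exact Coding Theorem first to an arbitrary relation, and then to the back-and-forth relations themselves. The second application also shows that the first is optimal.

\subsection{The question of Ash and Knight}\label{sec:AK}

\begin{thm}\label{thm:both}
Let $\rho\geq1$ be countable, and let $Z$ be $\rho$-sufficient for $(\A,R)$.
\begin{enumerate}
\item If $\rk(R)\leq\rho$, then every degree in $\Sp_Z(\A,R)$ is $\Delta^0_\rho(Z)$.
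\item If $\rk(R)\geq\rho$, then $\Sp_Z(\A,R)$ contains every degree which is $({<}\rho)$-CEA over $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:upper}(1) and (2). For $\rho\geq2$, part (2) follows from Lemma~\ref{lem:sufficient} and Theorem~\ref{thm:coding} relative to $Z$. For $\rho=1$, the only degree in question is $\deg(Z)$, and $\A$ itself realizes it.
\end{proof}

Taking $\rho=\rk(R)$ gives Theorem~\ref{thm:sandwich}. Taking $\rho=\alpha$ in (1) and $\rho=\alpha+1$ in (2) gives the two items of Theorem~\ref{thm:dichotomy}. In the computable case, the stated bases come from Lemma~\ref{lem:sufficient}, since $\alpha+1+\omega=\alpha+\omega$.

\subsection{Scott rank and the degrees of isomorphisms}

For $\rho\geq2$, let $Q^\rho$ be the relation on $\A$ which lists the complements of the sets $\up\beta\bar a$, for $1\leq\beta<\rho$ and $\bar a\in A^{<\omega}$, along an effective enumeration of the pairs $(\beta,\bar a)$. It is computable from $X_\rho$, so an oracle $Z$ which is $\rho$-sufficient for $\A$ is $\rho$-sufficient for $(\A,Q^\rho)$. For every isomorphism $f\colon\B\to\A$,
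\begin{equation}\label{eq:Q}
Z\oplus f^{-1}(Q^\rho)\equiv_T Z\oplus C^\B_{<\rho}.
\end{equation}
The next lemma is essentially part of Montalb\'an's robustness theorem \cite{Mon15}.

\begin{lem}\label{lem:Qrank}
If $\pSR(\A)\geq\rho\geq2$, then $\rk(Q^\rho)=\rho$.
\end{lem}

\begin{proof}
Each term of $Q^\rho$ is $\Sinf\beta$-definable for some $\beta<\rho$, so $\rk(Q^\rho)\leq\rho$. Suppose that the rank is $\beta<\rho$, with parameters $\bar c$. Work in the structure $(\A,\bar c)$, with its own topologies and back-and-forth relations. There, every set $\up\beta\bar b$ is $\beta$-open.

Suppose that $\bar a\leq_\beta\bar b$, so that every $\beta$-open neighborhood of $\bar b$ contains $\bar a$. Applying this to $\up\beta\bar b$ gives $\bar b\leq_\beta\bar a$. Applying it to the projection of $\up\beta(\bar b d)$, for any element $d$, gives an element $d'$ with $\bar bd\leq_\beta\bar ad'$. Thus $\leq_\beta$ is symmetric and has the back-and-forth property. So the sets $\up\beta\bar b$ are the orbits of $(\A,\bar c)$, and $\pSR(\A)\leq\beta$, a contradiction.
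\end{proof}

\begin{thm}\label{thm:exact}
Suppose that $\pSR(\A)\geq\rho\geq1$ and that $Z$ is $\rho$-sufficient. As $\B$ ranges over the $Z$-computable copies of $\A$, the degree of $Z\oplus C^\B_{<\rho}$ ranges over exactly the degrees which are $({<}\rho)$-CEA over $Z$.
\end{thm}

\begin{proof}
The case $\rho=1$ is trivial. For $\rho\geq2$, one inclusion is Proposition~\ref{prop:upper}(1). The other follows from Lemma~\ref{lem:Qrank}, Theorem~\ref{thm:both}(2), and \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $\rho=\pSR(\A)$, let $Z$ be $\rho$-sufficient, and let $\B$ be a $Z$-computable copy of $\A$. Every isomorphism from $\B$ to $\A$, together with $Z$, computes $C^\B_{<\rho}$. By Proposition~\ref{prop:upper}(3), $Z\oplus C^\B_{<\rho}$ computes such an isomorphism. So $\mathbf d(\B)$ exists and equals $\deg(Z\oplus C^\B_{<\rho})$. Now apply Theorem~\ref{thm:exact}, and Lemma~\ref{lem:sufficient} for the computable case.
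\end{proof}

\subsection{Optimality of the Exact Coding Theorem}

The examples of Ash and Knight \cite{AK95} show that one cannot hope for all the $\Sigma^0_\alpha$ degrees. Theorem~\ref{thm:exact} shows that every structure of large enough Scott rank carries a relation with no degrees beyond those we have realized.

\begin{thm}\label{thm:optimal}
For every countable $\rho\geq2$, there is a single unary relation on a countable structure whose spectrum on a cone consists of exactly the $({<}\rho)$-CEA degrees.
\end{thm}

\begin{proof}
Take $\A$ with $\pSR(\A)\geq\rho$. By Theorem~\ref{thm:exact} and \eqref{eq:Q}, the sequence $Q^\rho=(Q_i)_{i\in\omega}$ has this spectrum on a cone.

Form $\A^+$ as follows. Name $A$ by a new predicate. For each $i$ and each tuple $\bar u$ from $A$ of the arity of $Q_i$, add one new point, attached to $\bar u$ by a new relation symbol $K_i$. Let $Q^+$ be the set of new points for which $\bar u\in Q_i$. Copies of $\A$ and of $\A^+$ can be computed from each other, and isomorphisms between copies of $\A$ extend uniquely to the new points. Under this correspondence, the images of $Q^\rho$ and $Q^+$ have the same degree over the oracle. So the two spectra agree on a cone.
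\end{proof}

\begin{cor}
For every countable $\alpha\geq1$, the $\alpha$-CEA degrees form the least degree spectrum on a cone which is not contained in the $\Delta^0_\alpha$ degrees.
\end{cor}

\begin{proof}
They form a spectrum by Theorem~\ref{thm:optimal}, and they include the complete $\Sigma^0_\alpha$ degree, which is not $\Delta^0_\alpha$. By Theorem~\ref{thm:dichotomy}, every spectrum on a cone either contains them or is contained in the $\Delta^0_\alpha$ degrees.
\end{proof}

We make no claim that the oracle is optimal. Cordiality asks for more than friendliness, and the extra $\omega$ jumps in Lemma~\ref{lem:sufficient} arise because the closure operators in $H_t(\Phi)$ can be nested to depth $t$. We do not know whether friendliness, together with an effective way of finding free tuples, already suffices for the Exact Coding Theorem.

\begin{thebibliography}{Mon15}

\bibitem[AGZ26]{AGZ} U.~Andrews, D.~Gonzalez, and H.~Zhu, \emph{Infinite belligerent jump inversion and computable Scott analysis}, arXiv:2607.10935, 2026.

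\bibitem[Ash86]{Ash86} C.~J. Ash, \emph{Recursive labelling systems and stability of recursive structures in hyperarithmetical degrees}, Trans. Amer. Math. Soc. \textbf{298} (1986), 497--514.

\bibitem[Ash87]{Ash87} C.~J. Ash, \emph{Categoricity in hyperarithmetical degrees}, Ann. Pure Appl. Logic \textbf{34} (1987), 1--14.

\bibitem[AK95]{AK95} C.~J. Ash and J.~F. Knight, \emph{Possible degrees in recursive copies}, Ann. Pure Appl. Logic \textbf{75} (1995), 215--221.

\bibitem[AK97]{AK97} C.~J. Ash and J.~F. Knight, \emph{Possible degrees in recursive copies II}, Ann. Pure Appl. Logic \textbf{87} (1997), 151--165.

\bibitem[AK00]{AK00} C.~J. Ash and J.~F. Knight, \emph{Computable Structures and the Hyperarithmetical Hierarchy}, North-Holland, 2000.

\bibitem[AN81]{AN} C.~J. Ash and A.~Nerode, \emph{Intrinsically recursive relations}, in Aspects of Effective Algebra, 1981, 26--41.

\bibitem[Bar88]{Bar} E.~Barker, \emph{Intrinsically $\Sigma^0_\alpha$ relations}, Ann. Pure Appl. Logic \textbf{39} (1988), 105--130.

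\bibitem[CHT17]{CHT} B.~F. Csima and M.~Harrison-Trainor, \emph{Degrees of categoricity on a cone via $\eta$-systems}, J. Symb. Log. \textbf{82} (2017), 325--346.

\bibitem[FRT26]{FRT} J.~N.~Y. Franklin, D.~Rossegger, and D.~Turetsky, \emph{Structural vs.\ computational complexity}, arXiv:2606.15196, 2026.

\bibitem[GT]{GT} N.~Greenberg and D.~Turetsky, \emph{Completeness of the hyperarithmetic isomorphism equivalence relation}, preprint.

\bibitem[Har91]{Har} V.~S. Harizanov, \emph{Some effects of Ash--Nerode and other decidability conditions on degree spectra}, Ann. Pure Appl. Logic \textbf{55} (1991), 51--65.

\bibitem[HT18]{HT} M.~Harrison-Trainor, \emph{Degree spectra of relations on a cone}, Mem. Amer. Math. Soc. \textbf{253} (2018), no.~1208.

\bibitem[JS84]{JS} C.~G. Jockusch, Jr. and R.~A. Shore, \emph{Pseudo-jump operators II: Transfinite iterations, hierarchies and minimal covers}, J. Symb. Log. \textbf{49} (1984), 1205--1236.

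\bibitem[Kar65]{Karp} C.~R. Karp, \emph{Finite-quantifier equivalence}, in The Theory of Models, North-Holland, 1965, 407--412.

\bibitem[Lut23]{Lutz} P.~Lutz, \emph{The Solecki dichotomy and the Posner--Robinson theorem are almost equivalent}, preprint, 2023.

\bibitem[Mon14]{Mon14} A.~Montalb\'an, \emph{Priority arguments via true stages}, J. Symb. Log. \textbf{79} (2014), 1315--1335.

\bibitem[Mon15]{Mon15} A.~Montalb\'an, \emph{A robuster Scott rank}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5427--5436.

\bibitem[SS99]{SS} R.~A. Shore and T.~A. Slaman, \emph{Defining the Turing jump}, Math. Res. Lett. \textbf{6} (1999), 711--722.

\bibitem[Tur19]{Tur} D.~Turetsky, \emph{Coding in the automorphism group of a computably categorical structure}, arXiv:1905.07850, 2019.

\end{thebibliography}

\end{document}
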